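\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{facts}[prop]{Facts}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\begin{document}

\title[Open Cones and CAT(0) Boundaries of Products]
{Open Cones and the CE Equivalence of CAT(0) Boundaries of Product Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Bestvina asked whether any two boundaries of a CAT(0) group are cell-like
equivalent. C. Mooney proved that they are when the group is a direct product
of two infinite groups. We give a simpler proof, which needs neither the shape
invariance of the boundary nor the complement theorems of shape theory. The two
boundaries are connected by four explicit maps, each of which collapses a
single cell-like set to a point.
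\end{abstract}

\subjclass[2020]{57M07, 20F65, 54C56}
\maketitle

\section{Introduction}

A proper CAT(0) space $X$ is compactified by its \emph{visual boundary}
$\partial X$, the space of geodesic rays issuing from a basepoint
\cite[Ch II.8]{BH}. When a group $G$ acts on $X$ geometrically, that is,
properly, cocompactly and by isometries, $G$ is said to be a \emph{CAT(0)
group}, $X$ a \emph{CAT(0) $G$-space}, and $\partial X$ a \emph{CAT(0)
boundary} of $G$.

Some groups determine their boundary up to homeomorphism. Hyperbolic groups and
free abelian groups do, and T. Hosaka showed that this property passes to
direct products \cite{Ho}. It fails in general, by an example of C. Croke and
B. Kleiner \cite{CK}.

The \emph{shape} of the boundary does depend only on the group. This is due to
M. Bestvina \cite{Be} in the torsion-free case and to P. Ontaneda \cite{On} in
general. Bestvina asked whether shape equivalence can be improved to
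\emph{cell-like equivalence}. C. Guilbault and C. Mooney have done this for the
Croke-Kleiner admissible groups \cite{GM}, and Mooney had earlier done it for
products. The purpose of this note is to give a simpler proof of Mooney's
theorem.

\begin{theorem}[Mooney \cite{Mo}]\label{thm:groups}
If $G=H\times K$ is a CAT(0) group with $H$ and $K$ infinite, then any two
CAT(0) boundaries of $G$ are cell-like equivalent through finite dimensional
compacta.
\end{theorem}

As in \cite{Mo}, we begin from two facts: a boundary of $G$ is the join of a
boundary of $H$ with a boundary of $K$ (Hosaka), and these are finite
dimensional (E. Swenson). Mooney next applies Ontaneda's theorem to obtain
shape equivalences, and converts them into homeomorphisms of complements by the
finite dimensional complement theorem of T. Chapman and G. Venema
\cite{Ch2,Ve}. He then changes one factor of the join at a time, using six
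cell-like maps for each. We replace all of these steps by a direct proof of the
following statement, in which no group appears.

\begin{theorem}\label{thm:spaces}
Let $Y,Y',Z,Z'$ be unbounded proper CAT(0) spaces, with $Y$ quasi-isometric to
$Y'$ and $Z$ quasi-isometric to $Z'$. Then there are compacta $W_1,W_2,W_3$ and
cell-like maps
\[
\partial Y*\partial Z\longrightarrow W_1\longleftarrow W_2\longrightarrow W_3
\longleftarrow\partial Y'*\partial Z'.
\]
If the four boundaries are finite dimensional, then so are the $W_i$.
\end{theorem}

The new idea is to attach $\partial Y'$ at infinity to the \emph{open cone on
$\partial Y$}, and to observe that the result is cell-like. The open cone is
already visible in the join $\partial Y*\partial Z$, so no homeomorphism of
complements has to be found. It is also finite dimensional whenever
$\partial Y$ is, even if $Y$ is not.

Several of the tools are borrowed. Moving a boundary from one space to another
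along a quasi-isometry is the ``boundary swapping'' of Bestvina \cite{Be},
which Guilbault and M. Moran \cite{GMo} extended to absolute retracts by means
of continuous quasi-isometries and bounded homotopies. The exponential map from
the open cone is familiar from coarse geometry \cite{HR}. The collapse in
Proposition \ref{prop:collapse} is a streamlined form of Mooney's construction,
which was inspired by Guilbault's proof of a theorem of H. Hastings on
suspensions \cite{Ha}. A footnote in the arXiv version of \cite{Mo} reports,
without details, a shortening of that construction by R. Ancel, and our
collapse may be close to his.

\section{Equivalence of Compacta}

A \emph{compactum} is a nonempty compact metrizable space, and a \emph{map} is
a continuous function. We write $U^\star=U\cup\{\infty\}$ for the one-point
compactification of a locally compact space $U$.

\subsection{Trivial Shape}
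A compactum is \emph{cell-like} if it has the shape of a point, or
equivalently, if each of its maps into an ANR is null-homotopic (see
\cite{MS}). We use only the second formulation, together with the two basic
properties of an ANR $L$. Namely, if $F$ is closed in a metrizable space $M$,
then every map $F\to L$ extends over a neighborhood of $F$; and if $u:M\to L$
is a map, then every homotopy of $u|_F$ extends to a homotopy of $u$ (Borsuk's
homotopy extension theorem).

\begin{facts}\label{facts}\hfill
\begin{enumerate}
\item The intersection of a decreasing sequence of contractible compacta is
cell-like.
\item A cell-like subset of the Hilbert cube $Q$ contracts in each of its open
neighborhoods.
\end{enumerate}
\end{facts}

Indeed, a map from the intersection in (1) to an ANR extends over some term of
the sequence, and (2) holds because open subsets of $Q$ are ANRs.

\subsection{Cell-Like Equivalence}
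A surjective map of compacta is \emph{cell-like} if all of its point preimages
are cell-like. Two compacta are \emph{cell-like equivalent} if they are
connected by a finite chain of cell-like maps, pointing in either direction.
Our maps will all have one form. If $T$ is a cell-like subset of a compactum
$W$, then $W/T\approx(W-T)^\star$ is a compactum and the quotient map
$W\to(W-T)^\star$ is cell-like.

\begin{defn}
A \emph{cap} for a compactum $A$ is a cell-like compactum containing $A$. Given
caps $P$ for $A$ and $R$ for $B$, put
\[
J(P,R)=(P\times B)\cup(A\times R)\subset P\times R.
\]
\end{defn}

The basic example of a cap is the cone $CA=A\times[0,\infty]/A\times\{0\}$,
which contains $A$ as its base $A\times\{\infty\}$. The \emph{open cone} is
$OA=CA-A$. Its points are written $[a,t]$ with $0\le t<\infty$. Cutting a join
along its middle level shows that
\[
A*B\approx J(CA,CB).
\]

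\subsection{The Finite Dimensional Category}
A cell-like equivalence is \emph{through finite dimensional compacta} if every
space in the chain has finite dimension. To check this we need only that, among
separable metrizable spaces, finite dimensionality is preserved by subspaces,
finite products and finite unions \cite[Ch III]{HW}.

\section{Proofs of Theorems \ref{thm:groups} and \ref{thm:spaces}}

All four maps in Theorem \ref{thm:spaces} come from our first proposition.

\begin{prop}\label{prop:collapse}
Let $P$ and $R$ be caps for $A$ and $B$, and let $a\in A$ and $b\in B$. Then
there are cell-like maps
\[
\bigl((P-A)\times(B-b)\bigr)^\star\longleftarrow J(P,R)\longrightarrow
\bigl((A-a)\times(R-B)\bigr)^\star.
\]
\end{prop}

\begin{proof}
By symmetry we need only the map on the left. The complement of
$T=(P\times b)\cup(A\times R)$ in $J(P,R)$ is $(P-A)\times(B-b)$, so it is
enough to show that $T$ is cell-like.

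Let $u$ be a map from $T$ to an ANR, and embed $R$ in $Q$. The restriction
$u|_{A\times R}$ extends over $A\times V$ for some open neighborhood $V$ of
$R$. Contracting $R$ in $V$ gives a homotopy from this restriction to a map
which is independent of the $R$-coordinate. By homotopy extension, $u$ is
homotopic to a map $u'$ with $u'(p,r)=u'(p,b)$ for all $(p,r)\in T$. Thus $u'$
factors through the cell-like compactum $P$, and is null-homotopic.
\end{proof}

The second proposition supplies the caps. We first recall some standard
properties of the cone topology \cite[Ch II.8]{BH}. Let $Y$ be a proper CAT(0)
space with basepoint $o$, and let $\overline Y$ be the compactum
$Y\cup\partial Y$. For $y\in\overline Y$ put $|y|=d(o,y)\in[0,\infty]$. For
$t\in[0,\infty]$, let $y(t)$ be the point at distance $\min(t,|y|)$ from $o$ on
the geodesic $[o,y]$. Both $|y|$ and $y(t)$ are continuous in their arguments;
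in particular $\overline Y$ is contractible. If a sequence in $Y$ converges to
a point of $\partial Y$, then any sequence at bounded distance from it has the
same limit.

We call two functions into a metric space \emph{close} if the distance between
their values is bounded, and we write $t_+=\max(t,0)$.

\begin{prop}\label{prop:cap}
If $Y$ and $Y'$ are quasi-isometric unbounded proper CAT(0) spaces, then
$\partial Y'$ has a cap $P$ with $P-\partial Y'\approx O\partial Y$.
\end{prop}

\begin{proof}
\emph{Step 1: Continuous quasi-isometries.}
Any quasi-isometry $q:Y\to Y'$ is close to a continuous one, by the usual
center of mass construction. Take a maximal $1$-separated set $D\subset Y$, and
let $f(y)$ be the point of $Y'$ which minimizes
\[
w\longmapsto\sum_{p\in D}\bigl(2-d(y,p)\bigr)_+\,d\bigl(w,q(p)\bigr)^2.
\]
The sum is locally finite in $y$, and as a function of $w$ it is proper and
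strictly convex, so there is exactly one minimizer. The points $q(p)$ of
positive weight lie in a closed ball about $q(y)$ whose radius does not depend
on $y$. Projection to this ball does not increase the sum, so $f(y)$ lies in
the ball. Hence $f$ is close to $q$. If $y_i\to y$, then the sequence $f(y_i)$
is bounded and each of its limit points minimizes the sum for $y$. Hence $f$ is
continuous.

Treating a quasi-inverse of $q$ in the same way, we obtain continuous
quasi-isometries $f:Y\to Y'$ and $g:Y'\to Y$ with $gf$ and $fg$ close to the
identity maps.

\medskip
\emph{Step 2: The space $P$.}
For $k=0,1,2,\dots$ put
\[
E_k=\bigl\{[y,t]\in O\overline Y \bigm| t=0\text{ or }|y|\ge t+k\bigr\}.
\]
These closed subsets of $O\overline Y$ decrease, and their intersection is
$O\partial Y$. Define $\pi:E_0\to Y$ by $\pi[y,t]=y(t)$. This map is proper
because $|\pi[y,t]|=t$, so $\varphi=f\pi:E_0\to Y'$ is proper as well.
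Therefore
\[
P_0=(\text{graph of }\varphi)\cup\bigl(\{\infty\}\times\partial Y'\bigr)
\]
is closed in $E_0^\star\times\overline{Y'}$, and is a compactum. We regard it
as the disjoint union of the open set $E_0$ and the closed set $\partial Y'$.
Then $\varphi$ extends by the identity on $\partial Y'$ to a map
$\overline\varphi:P_0\to\overline{Y'}$, and for $e_i\in E_0$ and
$\xi\in\partial Y'$,
\begin{equation}\label{eq:conv}
e_i\to\xi\text{ in }P_0\quad\Longleftrightarrow\quad
\varphi(e_i)\to\xi\text{ in }\overline{Y'}.
\end{equation}
The compacta $P_k=E_k\cup\partial Y'$ decrease to
$P=O\partial Y\cup\partial Y'$. By Facts \ref{facts}(1), it remains to prove
that each $P_k$ is contractible.

\medskip
\emph{Step 3: Contracting $P_k$.}
Define $s:Y\to E_k$ by $s(y)=[y,(|y|-k)_+]$, and note that $\pi s$ moves points
by at most $k$. We deform the identity of $E_k$ to $sg\varphi$ in three stages:
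\[
[y,t]\ \rightsquigarrow\ [y,(t-k)_+]\ \rightsquigarrow\
[y(t),(t-k)_+]=s\bigl(y(t)\bigr)\ \rightsquigarrow\ s\bigl(gf(y(t))\bigr).
\]
\begin{enumerate}
\item The first is $[y,(t-\lambda)_+]$, with $\lambda$ running from $0$ to $k$.
It stays in $E_k$ and moves the $\pi$-image by at most $k$.
\item The second is $[y(t+\lambda),(t-k)_+]$, with $\lambda$ running from
$\infty$ to $0$. For $t\le k$ this is the cone point, and for $t>k$ it lies in
$E_k$ because $|y(t+\lambda)|\ge t$. The $\pi$-image does not move.
\item The third is the image under $s$ of the constant speed geodesic from
$y(t)$ to $gf(y(t))$. These geodesics vary continuously and have uniformly
bounded length.
\end{enumerate}
So the tracks of the whole homotopy have uniformly bounded diameter after
applying $\pi$, and hence after applying $\varphi=f\pi$. By \eqref{eq:conv},
the homotopy extends continuously to $P_k$ by keeping $\partial Y'$ fixed.

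Likewise $\varphi sg=f(\pi s)g$ is close to the identity of $Y'$, so by
\eqref{eq:conv} the map $sg$ extends by the identity on $\partial Y'$ to a map
$\sigma:\overline{Y'}\to P_k$. We have shown that the identity of $P_k$ is
homotopic to $\sigma\overline\varphi$, which factors through the contractible
space $\overline{Y'}$. Thus $P_k$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
Write $A,A',B,B'$ for the boundaries of $Y,Y',Z,Z'$. They are nonempty, so we
may pick $a'\in A'$ and $b\in B$. Proposition \ref{prop:cap} gives a cap $P$
for $A'$ with $P-A'\approx OA$. It also gives, in the opposite direction, a cap
$R$ for $B$ with $R-B\approx OB'$. Put
\[
W_1=\bigl(OA\times(B-b)\bigr)^\star,\qquad W_2=J(P,R),\qquad
W_3=\bigl((A'-a')\times OB'\bigr)^\star.
\]
Proposition \ref{prop:collapse} now provides cell-like maps
\[
A*B\approx J(CA,CB)\longrightarrow W_1\longleftarrow W_2\longrightarrow W_3
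\longleftarrow J(CA',CB')\approx A'*B'.
\]
Each of these five spaces is a finite union of points and of finite products of
subspaces of $A$, $A'$, $B$, $B'$ and $(0,\infty)$. So all of them are finite
dimensional when the four boundaries are.
\end{proof}

To pass from spaces to groups we use the two results mentioned in the
introduction.

\begin{Thm}[{Hosaka \cite[Th 3]{Ho}}]
If $H\times K$ acts geometrically on a proper CAT(0) space $X$, then
$\partial X\approx\partial Y*\partial Z$ for some CAT(0) $H$-space $Y$ and some
CAT(0) $K$-space $Z$.
\end{Thm}

\begin{Thm}[{Swenson \cite[Th 12]{Sw}}]
A proper CAT(0) space which admits a geometric group action has finite
dimensional boundary.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Let $X$ and $X'$ be CAT(0) $G$-spaces. Hosaka's theorem gives CAT(0) $H$-spaces
$Y,Y'$ and CAT(0) $K$-spaces $Z,Z'$ with
$\partial X\approx\partial Y*\partial Z$ and
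$\partial X'\approx\partial Y'*\partial Z'$. By the \v{S}varc--Milnor Lemma
\cite[Prop I.8.19]{BH}, $Y$ and $Y'$ are quasi-isometric to $H$, and $Z$ and
$Z'$ are quasi-isometric to $K$. All four are unbounded because $H$ and $K$ are
infinite, and their boundaries are finite dimensional by Swenson's theorem. Now
apply Theorem \ref{thm:spaces}.
\end{proof}

We end by relating this argument to Mooney's auxiliary theorem on joins of
arbitrary shape equivalent compacta, which we did not need. Suppose $A$ and
$A'$ have caps $P$ and $P'$ with $P-A\approx P'-A'$. For any compactum $B$,
Proposition \ref{prop:collapse} gives a common cell-like image for each
consecutive pair in the list
\[
A*B,\qquad J(P,CB),\qquad J(P',CB),\qquad A'*B.
\]
Mooney's theorem on joins follows when such caps are taken from the complement
theorems. For CAT(0) boundaries, Proposition \ref{prop:cap} constructs them
directly, and one of the two is just a cone.

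\end{document}
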